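\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{riddle}[theorem]{Riddle}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\def\bbQ{{\mathbb Q}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\calA{{\mathcal A}}
\def\calF{{\mathcal F}}
\def\Kz{{\mathcal K}^{rbh}_0}
\def\FA{\mathit{FA}}
\def\FG{\mathit{FG}}
\def\FL{\mathit{FL}}
\def\CW{\mathit{CW}}
\def\CWr{\mathit{CW}^{\,r}}
\def\bi{{\bar\imath}}
\def\bj{{\bar\jmath}}
\def\bk{{\bar k}}

\begin{document}

\title[Balloons, Hoops, and a Determinant]{Balloons, Hoops, and a
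Determinant: a Short Proof that Trees and Wheels are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan attached to ribbon-knotted balloons and hoops an invariant
$\zeta$, with values in trees and wheels, and showed that it is the
logarithm of a universal finite type invariant. We give a short and
self-contained proof that $\zeta$ exists and is universal. It exists
because the integral which creates its wheels is the logarithm of a
Jacobian determinant, $J_u(\gamma)=\tr\log(1+u\partial_ue^\gamma)$, so
that the identities required of $J_u$ are instances of the chain rule. It
is universal because a single relation straightens every arrow diagram
into words and cycles, which $\zeta$ tells apart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{riddle} \label{riddle}
A certain function of a change of variables is additive under composition,
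and its derivative at the identity is the divergence. It has been handed
to you as an integral. What else is it called?
\end{riddle}

The answer, which any student of calculus knows, is in
Section~\ref{subsec:J}. It remains the answer when the variables do not
commute, and that is half of this paper.

In~\cite{KBH}, Bar-Natan studies ribbon knottings in $\bbR^4$ of spheres
(``balloons'') and circles (``hoops''). These form an algebraic structure
called a meta-monoid-action, or MMA. He works with a version $\Kz$ of this
MMA given by generators and relations, defines a second MMA $M$ made of
Lie series (``trees'') and cyclic words (``wheels''), and obtains the
following result \cite[Theorems~1.2 and~5.3]{KBH}. All of its terms are
recalled in Section~\ref{sec:objects}.

\begin{theorem} \label{thm:main}
\begin{enumerate}
\item $M$ is an MMA, and there is a unique morphism of MMAs
$\zeta\colon\Kz\to M$ whose values on the Hopf links are
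$\zeta(\rho^\pm_{ux})=((x\to\pm u);\,0)$.
\item $Z:=\exp\zeta$ is a universal finite type invariant. That is, $Z$
carries the $n$th term $\calF_n$ of the finite type filtration of
$\bbQ\Kz$ into degrees $\geq n$ of its target $\calA$, and it induces
isomorphisms $\calF_n/\calF_{n+1}\to\calA_n$.
\end{enumerate}
\end{theorem}

Thus the rational invariants of type $n$ are exactly the polynomials of
weight at most $n$ in the coefficients of $\zeta$, where a coefficient in
degree $d$ has weight $d$. As in~\cite{KBH}, the theorem passes to honest
embeddings in $\bbR^4$ if one grants \cite[Conjecture~3.7]{KBH}, which
says that the relations of $\Kz$ are complete.

In~\cite{KBH}, part (1) rests on three identities for an integral $J_u$,
proved by a long computation with first and second variations
\cite[Section~10.4]{KBH}. Part (2), with a second route to part (1), is
sketched in \cite[Section~7]{KBH}. That sketch draws on the theory of
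w-knotted objects of Bar-Natan and Dancso~\cite{WKO1,WKO2}: diagrams with
trivalent vertices, the $STU$ and $IHX$ relations, the Milnor--Moore
theorem, and the determination of the primitives. See also~\cite{WKO4}.

We use none of these results. In Section~\ref{sec:det} we evaluate $J_u$
and get one formula for all the operations of $M$, from which part (1)
follows. In Section~\ref{sec:arrows} we find a spanning set for
$\calF_n/\calF_{n+1}$ directly from the relations of $\Kz$, and in
Section~\ref{sec:universal} we see that $Z$ takes it to a basis.
Section~\ref{sec:odds} holds two side remarks and our conventions. From
outside we need only the Baker--Campbell--Hausdorff (BCH) and
Poincar\'e--Birkhoff--Witt (PBW) theorems, and the usual free basis for
the kernel of an exponent sum on a free group.

The tools have a history. The derivatives and their chain rule are
Fox's~\cite{Fox}. The cocycle that integrates the non-commutative
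divergence is the Jacobian of Alekseev and Torossian~\cite{AT}.
Determinants with values in cyclic words were used to describe wheels by
Garoufalidis and Kricker~\cite{GK,Kr}. Closest to Section~\ref{sec:det}
are Massuyeau and Sakasai~\cite{MS}, who relate trace cocycles to
log-determinants of Magnus representations, and Nozaki, Sato, and
Suzuki~\cite{NSS}, who relate a non-commutative torsion to 1-loop
diagrams. A commutative specialization of our formula for $J_u$ is already
in \cite[Section~9.2]{KBH}. The presentations of Section~\ref{sec:arrows}
are a special kind of the welded graphs of Audoux, Meilhan, and
Yasuhara~\cite{AMY}, and Lemma~\ref{lem:moves} corresponds to two of their
moves. The straightening is in the spirit of~\cite{WKO1} and of the arrow
calculus of~\cite{MY}. What we add is the closed formula for the
operations of $M$, and an argument for universality that stays inside
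$\Kz$.

\section{The Objects and the Operations} \label{sec:objects}

\subsection{Meta-monoid-actions}
We write $K\sslash\theta$ for the result of applying $\theta$ to $K$, and
$\theta\sslash\theta'$ for ``first $\theta$, then $\theta'$''.

An MMA has a set of elements for each pair $(T;H)$ of finite sets, of
balloon labels and of hoop labels. It has a union $\ast$ of elements with
disjoint labels, units $t\epsilon_u$ and $h\epsilon_x$, relabellings,
deletions $t\eta^u$ (``puncture'') and $h\eta^x$ (``cut''), and three main
operations: $tm^{uv}_w$ merges two balloons, $hm^{xy}_z$ concatenates two
hoops, and $tha^{ux}$ lets the hoop $x$ act on the balloon $u$.

The model is a {\em monoid-action}. There an element is a list of
``balloons'' in one monoid and of ``hoops'' in another, which acts on the
first. The operations $tm$ and $hm$ multiply two entries, and $tha^{ux}$
replaces $u$ by $u^x$. The axioms of an MMA are the identities that hold
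in all monoid-actions and use each input once on each side
\cite[Section~10.3.4]{KBH}. For example, actions on different balloons
commute, and
\begin{equation} \label{eq:axioms}
\begin{split}
  tm^{uv}_w\sslash tha^{wx} &= tha^{ux}\sslash tha^{vx}\sslash tm^{uv}_w,\\
  hm^{xy}_z\sslash tha^{uz} &= tha^{ux}\sslash tha^{uy}\sslash hm^{xy}_z.
\end{split}
\end{equation}
Our MMAs will also be {\em tail-commutative}: $tm^{uv}_w=tm^{vu}_w$.

Here is a convenient way to say all of this. Call any composite of the
unary operations and of unions with units an {\em operation}. When an
operation $\theta$ from $(T;H)$ to $(T';H')$ is run in a monoid-action,
each output hoop $x'$ is a word $a_{x'}$ in the input hoops. Each input
balloon $u$ is either discarded, and we put $f(u)=0$, or contributes a
factor $u^{a_u}$ to an output balloon $f(u)$, where $a_u$ is again a word
in the input hoops. We call $(f,a)$ the {\em signature} of $\theta$. The
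axioms of a tail-commutative MMA say that
\begin{itemize}
\item an operation depends only on its signature, and
\item $\ast$ is commutative and associative, and commutes with operations
performed on one of its factors.
\end{itemize}
For a word $a=x_1\cdots x_r$ put
$tha^{ua}:=tha^{ux_1}\sslash\cdots\sslash tha^{ux_r}$. Then every
operation can be performed in this order: all the actions $tha^{ua_u}$,
then the concatenating and cutting of hoops, and then the merging and
puncturing of balloons.

\subsection{Knotted objects and finite type invariants}
Put $\epsilon_{ux}:=t\epsilon_u\ast h\epsilon_x$.

\begin{definition}[{\cite[Definition~3.5]{KBH}}] \label{def:K}
$\Kz$ is the tail-commutative MMA generated by the Hopf links
$\rho^\pm_{ux}\in\Kz(u;x)$, which are relabelled in the obvious way,
subject to these relations, for all signs $s,t$:
\begin{align}
  &\rho^s_{ux}\sslash h\eta^x=t\epsilon_u,\qquad
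    \rho^s_{ux}\sslash t\eta^u=h\epsilon_x, \label{eq:cut}\\
  &(\rho^s_{ux}\ast\rho^{-s}_{vy})\sslash tm^{uv}_w\sslash hm^{xy}_z
    =\epsilon_{wz}, \label{eq:inv}\\
  &(\rho^s_{ux}\ast\rho^t_{vy}\ast\rho^t_{wz})
    \sslash tm^{vw}_v\sslash hm^{xy}_x\sslash tha^{uz}
    =(\rho^t_{vx}\ast\rho^t_{wz}\ast\rho^s_{uy})
    \sslash tm^{vw}_v\sslash hm^{xy}_x, \label{eq:conj}\\
  &\rho^s_{ux}\sslash tha^{ux}=\rho^s_{ux}. \label{eq:FI}
\end{align}
\end{definition}

(On the two signs in~\eqref{eq:inv}, see Section~\ref{subsec:inverse}.)
Every element of $\Kz$ is the result of an operation on a union of Hopf
links. Finite type invariants are defined using differences between
crossings and virtual crossings \cite[Section~7.2]{KBH}, which in this
language are the differences $\rho^\pm-\epsilon$. So let
$\calF_n\subset\bbQ\Kz(T;H)$ be spanned by the results of operations on
unions of Hopf links in which $n$ of the links $\rho^\pm$ have been
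replaced by $\rho^\pm-\epsilon$. An invariant is {\em of type $n$} if its
linear extension vanishes on $\calF_{n+1}$.

\subsection{Trees and wheels}
Let $\FL(T)\subset\FA(T)$ be the degree-completed free Lie and free
associative algebras on $T$ over $\bbQ$. Let $\tr\colon\FA(T)\to\CW(T)$ be
the projection to cyclic words, which kills commutators, and let $\CWr(T)$
be $\CW(T)$ modulo degrees $\leq1$. Every $p\in\FA(T)$ is uniquely of the
form
\[ p=p(0)+\sum_{u\in T}(\partial_up)\,u,\qquad p(0)\in\bbQ. \]
For $\gamma\in\FL(T)$ put $\diver_u\gamma:=\tr(u\partial_u\gamma)$. Let
$C_u^{-\gamma}$ be the automorphism that sends $u$ to
$e^{-\gamma}ue^\gamma$ and fixes the other letters, let $RC_u^\gamma$ be
its inverse, and put
\begin{equation} \label{eq:Jdef}
  J_u(\gamma):=\int_0^1ds\;
  C_u^{-s\gamma}\bigl(\diver_u RC_u^{s\gamma}(\gamma)\bigr).
\end{equation}

Following \cite[Section~5.2]{KBH}, $M(T;H):=\FL(T)^H\times\CWr(T)$, with
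elements $\mu=(\lambda;\omega)$. The union joins the lists $\lambda$ and
adds the $\omega$'s, and the units are zero. Balloons are merged,
relabelled, and punctured by the substitutions $u,v\mapsto w$, $u\mapsto
w$, and $u\mapsto0$. Hoops are relabelled and cut in the obvious way, and
$hm^{xy}_z$ replaces $\lambda_x$ and $\lambda_y$ by
$\lambda_z=\log(e^{\lambda_x}e^{\lambda_y})$. Finally,
\[ (\lambda;\omega)\sslash tha^{ux}
  :=RC_u^{\lambda_x}\bigl(\lambda;\ \omega+J_u(\lambda_x)\bigr). \]

Regard $M(T;H)$ as a Lie algebra in which $\CWr(T)$ is central. Its
degree-completed enveloping algebra is
\[ \calA(T;H):=\FA(T)^{\otimes H}\otimes\Sym\CWr(T),
  \qquad\text{and}\qquad
  \exp(\lambda;\omega)=\Bigl(\bigotimes_{x\in H}e^{\lambda_x}\Bigr)
  \otimes e^\omega. \]
The degree $n$ part $\calA_n$ has a basis of {\em monomials}. A monomial
consists of a word in $T$ for each hoop and of a multiset of cyclic words
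of lengths $\geq2$, with $n$ letters in all.

\section{The Determinant and the Invariant $\zeta$} \label{sec:det}

\subsection{Jacobians}
For a square matrix $X$ over $\FA(T)$ whose constant term is the identity,
put $\ld X:=\sum_i\tr(\log X)_{ii}\in\CW(T)$. The functional
$X\mapsto\sum_i\tr X_{ii}$ takes equal values on $PQ$ and $QP$, even for
rectangular $P$ and $Q$. Hence
\begin{equation} \label{eq:ld}
  \ld(XY)=\ld X+\ld Y,\qquad \ld(1+PQ)=\ld(1+QP).
\end{equation}
The first equality follows from BCH. The second, in which $Q$ has no
constant term, holds term by term in the series for $\log$.

If $\phi$ is a continuous algebra map that sends letters to series with no
constant term, then applying $\phi$ to the definition of $\partial_u$
gives the chain rule
\begin{equation} \label{eq:chain}
  \partial_v\phi(p)=\sum_u\phi(\partial_up)\,\partial_v\phi(u).
\end{equation}
So the matrices $\Jac\phi:=(\partial_v\phi(u))_{u,v}$ satisfy
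$\Jac(\phi\psi)=\phi(\Jac\psi)\Jac\phi$.

Let $g=(g_u)_{u\in T}$ be a list of exponentials of Lie series. Such lists
are multiplied entry by entry. Let $C_g$ be the automorphism $u\mapsto
g_u^{-1}ug_u$. It preserves $\FL(T)$, and it acts on $\CWr(T)$ because it
fixes each $\tr u$. Define
\[ j(g):=\ld\bigl(\delta_{uv}+u\partial_vg_u\bigr)_{u,v}\in\CWr(T),
  \qquad
  (\lambda;\omega)\sslash\Theta_g
  :=C_g^{-1}\bigl(\lambda;\ \omega+j(g)\bigr). \]
A map $f\colon T\to T'\cup\{0\}$ will also denote the corresponding
substitution of letters.

\begin{lemma} \label{lem:Theta}
\begin{enumerate}
\item[(a)] $j(gh)=j(g)+C_g\,j(C_g^{-1}h)$, and
$\Theta_g\sslash\Theta_{C_g^{-1}h}=\Theta_{gh}$.
\item[(b)] Let $h=(h_{u'})_{u'\in T'}$ be a list of exponentials of
elements of $\FL(T)$, and suppose that $g_u=h_{f(u)}$ whenever
$f(u)\neq0$. Then $\Theta_g\sslash f=f\sslash\Theta_{fh}$, where
$fh=(f(h_{u'}))_{u'\in T'}$.
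\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
$\partial_v(g_u^{-1}ug_u)=g_u^{-1}(\delta_{uv}+u\partial_vg_u)$. Also
$\tr\log g_u$ vanishes in $\CWr$, since $\tr$ kills Lie brackets. So
$j(g)=\ld\Jac C_g$ by~\eqref{eq:ld}. On letters one sees that
$C_{gh}=C_gC_{C_g^{-1}h}$. The chain rule and~\eqref{eq:ld} now give the
first claim, and the second follows from it.

(b) On letters one sees that $fC_g=C_{fh}f$, so it remains to show that
$f(j(g))=j(fh)$. Applying $f$ to the matrix in $j(g)$ gives $1+PQ$, where
$P_{uu'}=\delta_{f(u),u'}$ and $Q_{u'v}=u'f(\partial_vh_{u'})$.
By~\eqref{eq:chain}, $(QP)_{u'v'}=u'\partial_{v'}f(h_{u'})$. So $1+QP$ is
the matrix in $j(fh)$, and~\eqref{eq:ld} applies.
\end{proof}

\subsection{The integral} \label{subsec:J}
The solution of Riddle~\ref{riddle} is ``the logarithm of the Jacobian
determinant'':

\begin{proposition} \label{prop:J}
In $\CWr(T)$, $J_u(\gamma)=\tr\log(1+u\partial_ue^\gamma)$. Hence
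$\mu\sslash tha^{ux}=\mu\sslash\Theta_g$, where $g_u=e^{\lambda_x}$ and
the other entries of $g$ are $1$.
\end{proposition}

\begin{proof}
We differentiate along a ray, as in \cite[Remark~5.2]{KBH}. Let $g(s)$
have $e^{s\gamma}$ at $u$ and $1$ elsewhere. Then
$C_{g(s)}=C_u^{-s\gamma}$. The matrix in $j(g(s))$ differs from the
identity only in row $u$, so $j(g(s))=\tr\log(1+u\partial_ue^{s\gamma})$.
With $\gamma_s:=RC_u^{s\gamma}(\gamma)$, Lemma~\ref{lem:Theta}(a) gives
\[ j(g(s+t))-j(g(s))
  =C_u^{-s\gamma}\tr\log(1+u\partial_ue^{t\gamma_s})
  =t\,C_u^{-s\gamma}(\diver_u\gamma_s)+O(t^2). \]
So $\frac{d}{ds}j(g(s))$ is the integrand of~\eqref{eq:Jdef}, and
$j(g(0))=0$.
\end{proof}

\subsection{All the operations at once}
For a word $a$ in the hoops, let $a(e^\lambda)$ be its value when each $x$
is replaced by $e^{\lambda_x}$.

\begin{proposition} \label{prop:closed}
If the operation $\theta$ has signature $(f,a)$, then in $M$,
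\begin{equation} \label{eq:closed}
  (\lambda;\omega)\sslash\theta
  =fC_g^{-1}\Bigl(\bigl(\log a_{x'}(e^\lambda)\bigr)_{x'\in H'};\
  \omega+j(g)\Bigr),\qquad g_u:=a_u(e^\lambda).
\end{equation}
The entries $g_u$ with $f(u)=0$ may be chosen at will.
\end{proposition}

\begin{proof}
The right hand side is $\Theta_g\sslash f$ along with a multiplication of
hoops, and the latter commutes with all algebra maps. By
Lemma~\ref{lem:Theta}(a), changing the entries $g_u$ with $f(u)=0$ inserts
before $f$ some $\Theta_h$ whose other entries are $1$. By
Lemma~\ref{lem:Theta}(b), $\Theta_h\sslash f=f$. This proves the last
sentence.

Formula~\eqref{eq:closed} holds for $tha^{ux}$ by
Proposition~\ref{prop:J}, and for the other basic operations by
definition. Suppose it holds for $\theta$, and for $\theta'$ with
signature $(f',a')$. The signature of $\theta\sslash\theta'$ consists of
$f'f$, of the words $a_u\cdot a'_{f(u)}(a)$ for the balloons, and of the
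words $a'_{x''}(a)$ for the hoops. Here ``$(a)$'' means that each letter
$x'$ is replaced by $a_{x'}$. Let $h_{u'}$ be the value of $a'_{u'}(a)$ at
$e^\lambda$, and let $\tilde h_u:=h_{f(u)}$, with $h_0:=1$. When $\theta'$
is applied to $(\lambda;\omega)\sslash\theta$, the list it uses is
$fC_g^{-1}h$. By parts (b) and (a) of Lemma~\ref{lem:Theta},
\[ \Theta_g\sslash f\sslash\Theta_{fC_g^{-1}h}\sslash f'
  =\Theta_g\sslash\Theta_{C_g^{-1}\tilde h}\sslash f\sslash f'
  =\Theta_{g\tilde h}\sslash f\sslash f'. \]
This is~\eqref{eq:closed} for $\theta\sslash\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By~\eqref{eq:closed}, an operation on $M$ depends only on its signature.
The axioms involving $\ast$ are clear, as an operation on one factor fixes
the letters of the other. So $M$ is a tail-commutative MMA.

It remains to check the relations of Definition~\ref{def:K}. Relations
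\eqref{eq:cut} and~\eqref{eq:inv} are immediate. In~\eqref{eq:conj},
$J_u(tv)=0$, and the action conjugates $u$ by $e^{tv}$. So it turns
$e^{\lambda_x}=e^{su}e^{tv}$ into $e^{tv}e^{su}$, as required.
In~\eqref{eq:FI}, $g_u=e^{su}$, so $C_g$ is the identity and
$j(g)=\ld\Jac C_g=0$.
\end{proof}

\section{Words, Arrows, and Cycles} \label{sec:arrows}

This section takes place entirely within $\Kz$. Its aim is
Proposition~\ref{prop:span}.

\subsection{Words}
Let $\FG(T)$ be the free group on $T$. A list $g\in\FG(T)^H$ determines an
element $[g]\in\Kz(T;H)$. Spell out each $g_x$, take one Hopf link
$\rho^\pm$ for each occurrence of a letter $u^{\pm1}$, merge the balloons
that carry the same letter, and concatenate the hoops as the words
dictate. Unused letters and empty words are given units.
By~\eqref{eq:inv} the spelling does not matter. On such elements, $hm$
multiplies words, $tm$ identifies letters, and by~\eqref{eq:cut}, $h\eta$
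drops a word.

So we may {\em split} a hoop of $[g]$ by factoring its word, and split a
balloon by distributing the occurrences of its letter among several new
letters. By~\eqref{eq:axioms}, $tha^{ux}$ may then be computed on the
pieces, one at a time, before they are put back together. We may also add
hoops, with any words, and cut them at the end.

\begin{lemma} \label{lem:moves}
\begin{enumerate}
\item[(a)] If $g_x$ does not involve $u$, then $[g]\sslash tha^{ux}$ is
obtained by substituting $u\mapsto g_xug_x^{-1}$ in all the words of $g$.
\item[(b)] If $g_x$ is a power of $u$, then $[g]\sslash tha^{ux}=[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Append a Hopf link $v^{-t}$ to the hoop $x$ on both sides
of~\eqref{eq:conj}. By~\eqref{eq:inv}, the result is
\[ [x\to u^s,\ z\to v^t]\sslash tha^{uz}
  =[x\to v^tu^sv^{-t},\ z\to v^t]. \]
The general case follows by splitting the acting hoop into single letters
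and the balloon $u$ into single occurrences.

(b) After splitting $x$, we may assume that $g_x=u^{\pm1}$. Split $u$ into
$u_1$, for this one occurrence, and $u_2$, for all the others. The action
of $x$ on $u_1$ is trivial by~\eqref{eq:FI}. By (a), its action on $u_2$
conjugates $u_2$ by $u_1^{\pm1}$, which has no effect once $u_1$ and $u_2$
are merged.
\end{proof}

In general an action cannot be carried out within the free group. Yet it
depends only on the group element that acts. For a word $a$ in the hoops,
let $a(g)\in\FG(T)$ be its value on $g$.

\begin{lemma} \label{lem:word}
If $a(g)=b(g)$, then $[g]\sslash tha^{ua}=[g]\sslash tha^{ub}$.
\end{lemma}

\begin{proof}
Let $N\subset\FG(T)$ consist of the elements in which $u$ has exponent sum
$0$. It is freely generated by the elements $v_k:=u^kvu^{-k}$, for $v\in
T\setminus u$ and $k\in\bbZ$ (Reidemeister--Schreier;
see~\cite[Section~2.3]{MKS}).

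\noindent{\bf Step 1.} {\em Suppose that $g_x\in N$ for all $x$ occurring
in $a$ or $b$.} Rewrite these $g_x$ in the $v_k$, regard the finitely many
$v_k$ that are needed as new balloon labels, and add hoops $z_k\to u^k$.
Call the resulting list $\tilde g$. Let $\theta$ be the operation that
acts on each $v_k$ by $z_k$, cuts the $z_k$, and merges each $v_k$ into
$v$. Then $[\tilde g]\sslash\theta=[g]$ by Lemma~\ref{lem:moves}(a).
Comparing signatures, $\theta$ commutes with $tha^{ua}$ and with
$tha^{ub}$. So it is enough to treat $\tilde g$. But there the acting
words do not involve $u$. By Lemma~\ref{lem:moves}(a), the two actions
conjugate $u$ by $a(\tilde g)$ and by $b(\tilde g)$, and these are equal
because the $v_k$ are free generators.

\noindent{\bf Step 2.} In general, write $a(g)=u^k\nu$ with $\nu\in N$.
The lemma follows from
\[ [g]\sslash tha^{ua}=[g,\ y\to\nu]\sslash tha^{uy}\sslash h\eta^y, \]
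which we prove by induction on the length of $a$. It is clear for the
empty word. Assume it for $a$, and write $(ax)(g)=u^{k'}\nu'$ with
$\nu'\in N$, so that $g_x=\nu^{-1}\cdot u^{k'-k}\cdot\nu'$. Split $x$
accordingly into $x_1,x_2,x_3$, add hoops $y\to\nu$ and $y'\to\nu'$, and
call the resulting list $g'$. By the induction hypothesis, $[g]\sslash
tha^{ua}\sslash tha^{ux}$ is obtained from
\[ [g']\sslash(tha^{uy}\sslash tha^{ux_1})\sslash tha^{ux_2}
  \sslash tha^{ux_3} \]
by reassembling $x$ and cutting $y$ and $y'$. The pair in parentheses
fixes $[g']$ by Step 1. The next action fixes $[g']$ by
Lemma~\ref{lem:moves}(b). The last may be replaced by $tha^{uy'}$, by Step
1 again.
\end{proof}

\subsection{Arrow diagrams}
Let $I$ be a finite set disjoint from $H$, and fix $f\colon I\to T$. A
list $w\in\FG(I)^{I\sqcup H}$ gives an element $[w]$ in which every $i\in
I$ labels both a balloon and a hoop. Apply $tha^{ii}$ for all $i\in I$,
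cut the hoops in $I$, and merge the balloons according to $f$. We denote
the result by $\langle w\rangle\in\Kz(T;H)$. One may think of it as the
group presentation with relations $i=w_i\,f(i)\,w_i^{-1}$, in which the
hoop $x$ represents $w_x$.

If $g$ is a list of elements of $\FG(I)$ and $\theta$ has signature
$(f,a)$, then
\begin{equation} \label{eq:normal}
  [g]\sslash\theta=\langle w\rangle,\qquad
  \text{where } w_j:=a_j(g)\text{ for }j\in I\sqcup H.
\end{equation}
Indeed, add to $g$ a new hoop $i\to a_i(g)$ for each $i\in I$ (renaming
the old hoops if necessary). The actions $tha^{ia_i}$ are on different
balloons, so each in turn can be moved to the front, where
Lemma~\ref{lem:word} replaces it by $tha^{ii}$. After that the old hoops
no longer act, so they can be concatenated and cut first. This
gives~\eqref{eq:normal}.

Extend $\langle w\rangle$ multilinearly to entries $w_j\in\bbQ\FG(I)$, and
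write $\bi:=i-1$. If the $w_j$ are products of group elements and of
factors $i^{\pm1}-1$, with $m$ such factors in all, then $\langle
w\rangle\in\calF_m$. This is because each such factor is a
$\rho^\pm-\epsilon$.

\begin{definition}
An {\em arrow diagram} of degree $n$ is a triple $(I,f,w)$ with $|I|=n$,
in which the $w_j$ are words in the letters $\bi$, and each $\bi$ occurs
exactly once in the whole list. The elements of $I$ are its {\em arrows}.
We identify a diagram with $\langle w\rangle\in\calF_n$, and write
$\equiv$ for equality modulo $\calF_{n+1}$.
\end{definition}

\begin{lemma} \label{lem:diagrams}
The arrow diagrams of degree $n$ span $\calF_n/\calF_{n+1}$.
\end{lemma}

\begin{proof}
Take one of the elements that span $\calF_n$. Modulo $\calF_{n+1}$, the
Hopf links outside of the $n$ differences may be replaced by $\epsilon$.
So may $\rho^--\epsilon$ be replaced by $-(\rho^+-\epsilon)$, since
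by~\eqref{eq:inv} their discrepancy is, up to sign, the merged product of
$\rho^+-\epsilon$ and $\rho^--\epsilon$. We are left with an operation
$\theta$, of signature $(f,a)$, applied to the union of the
$\rho^+_{ii}-\epsilon_{ii}$ over $i\in I$, where $|I|=n$. If some $f(i)$
is $0$, this vanishes by~\eqref{eq:cut}. Otherwise, by~\eqref{eq:normal},
it is
\[ \sum_{S\subset I}(-1)^{|I\setminus S|}\langle a|_S\rangle, \]
where $a|_S$ is the list $a$ with the letters outside of $S$ erased. Write
every letter $i$ as $1+\bi$ and multiply out. The alternating sum retains
just the terms in which every $\bi$ occurs. Those with more than $n$
letters lie in $\calF_{n+1}$, and the rest are arrow diagrams.
\end{proof}

The next lemma is the form that the 4T relation takes here.

\begin{lemma} \label{lem:4T}
Let $D$ be an arrow diagram in which $w_k$ begins with $\bi$, where $i\neq
k$ are arrows. Let $D^{ik}$ and $D^{ki}$ be obtained by moving this $\bi$
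to just before and to just after the letter $\bk$. Then $D\equiv
D^{ik}-D^{ki}$.
\end{lemma}

\begin{proof}
For any list $w'$, multiplying $w'_k$ on the left by $i$ has the same
effect on $\langle w'\rangle$ as substituting $k\mapsto iki^{-1}$
throughout $w'$. To see this, split the factor $i$ off the hoop $k$, let
it act first, and use Lemma~\ref{lem:moves}(a). Now take $w'$ to be $D$
with $\bi$ removed. As $\bi=i-1$, we find that $D$ is obtained from $w'$
by replacing $\bk$ with
\[ i\bk i^{-1}-\bk=(\bi\bk-\bk\bi)\,i^{-1}. \]
Modulo $\calF_{n+1}$ the final $i^{-1}$ may be dropped.
\end{proof}

\subsection{Straightening}
In an arrow diagram, let $p(i)\in I\sqcup H$ be the index of the word that
contains $\bi$. Iterating $p$ leads every arrow either to a hoop or into a
cycle. Call an arrow $i$ {\em settled} if $p(i)\in H$ or if $i$ lies on a
cycle of $p$. Call a diagram {\em standard} if all of its arrows are
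settled and it has no cycles of length $1$.

In a standard diagram, $w_i$ is empty if $p(i)\in H$, and is a single
letter if $i$ is on a cycle. Reading the labels $f(i)$ along the words
$w_x$, and around the cycles (passing from $i$ to the letter of $w_i$), we
get a monomial of $\calA_n$. Up to renaming the arrows, this is a
bijection between standard diagrams and monomials.

\begin{proposition} \label{prop:span}
The standard diagrams of degree $n$ span $\calF_n/\calF_{n+1}$.
\end{proposition}

\begin{proof}
Suppose that all the arrows of $D$ are settled and that there is a cycle
of length $1$. Then $w_k=k-1$ for some $k$, and $D=0$ by
Lemma~\ref{lem:moves}(b). So it is enough to show that a diagram $D$ with
an unsettled arrow is a combination of diagrams with more settled arrows.
Following $p$ from an unsettled arrow, we reach a settled arrow $k$ whose
word $w_k$ contains an unsettled letter.

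If $p(k)\in H$, then all the letters of $w_k$ are unsettled.
Lemma~\ref{lem:4T} moves the first of them to the hoop $p(k)$, where it is
settled. The arrows that were settled remain so.

Suppose then that $k$ is on a cycle. We claim that {\em modulo diagrams
with more settled arrows, a letter $\bj$ on a cycle commutes with an
adjacent unsettled letter $\bi$.} Indeed, by Lemma~\ref{lem:4T} the
difference between the two orders is the diagram in which $\bj$ has been
moved to the start of $w_i$. There $p(j)=i$, while $p(i)$ is the old
$p(j)$. So $i$ has been spliced into the cycle, which proves the claim.

The word $w_k$ has one letter on the cycle, and its other letters are
unsettled. By the claim we may assume that it begins with an unsettled
letter $\bi$. Then $D\equiv D^{ik}-D^{ki}$. These two diagrams have the
same settled arrows as $D$, and they differ only in the order of the
adjacent letters $\bi$ and $\bk$. So the claim applies again and finishes
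the proof.
\end{proof}

\section{Universality} \label{sec:universal}

\begin{lemma} \label{lem:linear}
For each operation $\theta$ there is a unique degree-preserving linear map
on $\calA$, also denoted $\theta$, with
$\exp(\mu\sslash\theta)=(\exp\mu)\sslash\theta$ for all $\mu$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $M(T;H)$, and give the coordinates of $\mu$
in degree $d$ the weight $d$. By PBW, the symmetrized products of basis
elements form a basis of $\calA(T;H)$. In that basis the coefficients of
$\exp\mu$ are, up to non-zero scalars, all the products of coordinates of
$\mu$. So the homogeneous polynomials of weight $d$ in $\mu$ are precisely
the linear functionals on $\calA_d$, evaluated on $\exp\mu$.
Formula~\eqref{eq:closed} is polynomial in each degree, and it commutes
with rescaling all letters by a common factor. So every degree $d$
coefficient of $\exp(\mu\sslash\theta)$ is such a polynomial.
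\end{proof}

By uniqueness, $tm$ acts on $\calA$ by substitution, and $hm$ by
multiplying two tensor factors. Clearly $\exp$ takes $\ast$ to the product
in $\calA$ of elements with disjoint labels. So the linear extension of
$Z=\exp\zeta$ respects $\ast$ and all operations.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We have $Z(\rho^\pm_{ux}-\epsilon_{ux})=e^{\pm u}-1=\pm u+\cdots$, where
dots denote terms of higher degree. By Lemma~\ref{lem:linear}, $Z$
therefore carries $\calF_n$ into degrees $\geq n$.

A standard diagram is obtained by merging balloons and concatenating hoops
in a union of single arrows $\rho^+-\epsilon$ and of cycles $W_k$ with
$k\geq2$. Here $W_k$ has no hoops, its arrows are $u_1,\dots,u_k$, its $f$
is the identity, and $w_{u_i}=u_{i+1}-1$, with indices taken modulo $k$.
Expand $W_k$ as an alternating sum of $2^k$ terms, in which each $w_{u_i}$
is $u_{i+1}$ or $1$. By~\eqref{eq:closed}, the value of $\zeta$ on such a
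term is $\omega=C_g^{-1}\ld(1+X)$, where $g_{u_i}$ is $e^{u_{i+1}}$ or
$1$. The only entries of $X$ that can be non-zero are
\[ X_{i,i+1}=u_i\partial_{u_{i+1}}g_{u_i},
  \qquad\text{which is $u_i+\cdots$ or $0$, respectively.} \]
If one of these is $0$, then all positive powers of $X$ have zero
diagonal, and $\omega=0$. In the one remaining term, the first power with
a non-zero diagonal is $X^k$, and
$\omega=(-1)^{k-1}\tr(u_1\cdots u_k)+\cdots$. Hence
\[ Z(W_k)=e^\omega-1=(-1)^{k-1}\tr(u_1\cdots u_k)+\cdots. \]

It follows that the degree $n$ part of the value of $Z$ on a standard
diagram of degree $n$ is the corresponding monomial, up to sign. By
Proposition~\ref{prop:span}, the map $\calF_n/\calF_{n+1}\to\calA_n$ thus
takes a spanning set bijectively to a basis. So it is an isomorphism.
\end{proof}

Consequently $Z$ identifies $\bbQ\Kz/\calF_{n+1}$ with $\calA_{\leq n}$.
Every invariant of type $n$ is therefore a unique linear functional of the
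part of $Z$ of degree $\leq n$. By the proof of Lemma~\ref{lem:linear},
that is the same as a polynomial of weight $\leq n$ in the coefficients of
$\zeta$.

\section{Odds and Ends} \label{sec:odds}

\subsection{Exponentials of arrows}
Since $Z$ respects the operations, the isomorphism of
Theorem~\ref{thm:main}(2) identifies $\calA$, operations included, with
the completed associated graded of $\bbQ\Kz$. It matches the arrow
$\rho^+_{ux}-\epsilon_{ux}$ with the letter $u$ on the hoop $x$. So $Z$ is
the unique morphism from $\Kz$ to its completed associated graded that
sends $\rho^\pm$ to the exponential of plus or minus an arrow. This is the
rule by which the expansion $Z^{bh}$ is defined in
\cite[Section~7.4]{KBH}.

\subsection{The inverse relation} \label{subsec:inverse}
In~\cite{KBH}, relation~\eqref{eq:inv} is displayed only for $s=+$. The
theorem is the same if only that case is imposed. Part (1) is then a
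weaker statement. For part (2), note that $\bbQ\Kz(u;x)/\calF_n$ is an
associative algebra under union followed by $tm$ and $hm$. In it
$\rho^+-\epsilon$ is nilpotent, so $\rho^+$ is invertible, and
$\rho^+\rho^-=\epsilon$ implies $\rho^-\rho^+=\epsilon$. Thus the case
$s=-$ holds modulo every $\calF_n$, and imposing it changes none of the
spaces $\bbQ\Kz/\calF_n$.

\subsection{Notational conventions}
Operations on MMAs are written on the right, using $\sslash$. Algebra maps
such as $C_g$ and $f$ are otherwise written on the left, and they act on
lists, matrices, and pairs $(\lambda;\omega)$ entry by entry. The
expression $(x\to a,\ y\to b)$ is the list with entry $a$ at $x$ and entry
$b$ at $y$. The map called $\sigma_u$ in \cite[Section~5.1]{KBH} is the
restriction of $\partial_u$ to Lie series. Numbered references
to~\cite{KBH} are to its arXiv edition of August 2013.

\end{document}
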